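# The exact threshold for equitable colorings of vertex-weighted graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coloring of a vertex-weighted graph is *equitable up to one vertex* (EQ1) if every color class, after its heaviest vertex is deleted, weighs no more than any other class. We prove that every graph with maximum degree Δ and nonnegative vertex weights has an EQ1 $k$-coloring for all $k\ge 3\Delta/2$. This is best possible for every Δ. The best previous bound valid for all Δ was $3\Delta-1$. The coloring can also be chosen to maximize the weight of the lightest class. For the same range of $k$, we compute an EQ1 coloring in pseudo-polynomial time, and a $(1+\varepsilon)$-approximate one in time polynomial in the input size and $1/\varepsilon$.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n$ vertices, maximum degree $\Delta\ge1$, and weights $w:V\to\mathbb R_{\ge0}$. For $S\subseteq V$, write
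$$w(S)=\sum_{v\in S}w(v),\qquad t(S)=w(S)-\max_{v\in S}w(v),\qquad t(\emptyset)=0 .$$
Both functions are monotone under inclusion. A *$k$-coloring* is a partition of $V$ into independent sets $C_1,\dots,C_k$, possibly empty. It is *$\alpha$-EQ1* if $t(C_i)\le\alpha\,w(C_j)$ for all $i,j$, and *EQ1* if this holds with $\alpha=1$. In fair division, EQ1 colorings are the complete EF1 allocations of conflicting items among $k$ agents with a common additive valuation [7].

### Previous results

For unit weights, the Hajnal–Szemerédi theorem [3] gives an EQ1 coloring whenever $k\ge\Delta+1$. For general weights, the following was known.

* Barman and Viswanathan [1] proved, as their main theorem, that a $(1+\varepsilon)$-EQ1 coloring exists and can be found in polynomial time when $k\ge c\,\varepsilon^{-2}\ln(1/\varepsilon)\,\Delta$. They also proved that a 2-EQ1 coloring exists when $k\ge\Delta+1$. They asked whether $O(\Delta)$ colors suffice for exact EQ1.
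* Haviv [4] answered this by a reduction to the strong chromatic number. With Haxell's bound [5], he obtained EQ1 colorings for $k\ge3\Delta-1$. He also gave a polynomial-time algorithm for $k\ge(3+\delta)\Delta$, for each fixed $\delta>0$. With Haxell's asymptotic bound [6], his reduction gives $(11/4+o(1))\Delta$. The strong coloring conjecture would give $2\Delta$.
* For $k<3\Delta/2$ and $\alpha<\sqrt2$, an $\alpha$-EQ1 coloring need not exist. This was shown in [1] for odd $\Delta$, and by Markakis and Samaris [9] in general. They also proved that $k\ge3\Delta/2$ suffices when $n\le2k$, even for agents with different valuations.

### New results

We close the gap between the upper and lower bounds.

**Theorem 1.** *If $k\ge3\Delta/2$, then $G$ has an EQ1 $k$-coloring. It can be chosen to maximize $\min_i w(C_i)$ among all $k$-colorings of $G$.*

**Theorem 2.** *For $k\ge3\Delta/2$, there are deterministic algorithms that find*

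*(a) for integer weights, an EQ1 $k$-coloring in time polynomial in $n$ and $w(V)$;*

*(b) for rational weights and $\varepsilon>0$, a $(1+\varepsilon)$-EQ1 $k$-coloring in time polynomial in the input size and $1/\varepsilon$.*

Thus the main theorem of [1], including its algorithmic part, holds with $\lceil3\Delta/2\rceil$ colors for every $\varepsilon$. This number is optimal.

**Corollary.** *Let $1\le\alpha<\sqrt2$. Every weighted graph of maximum degree $\Delta$ has an $\alpha$-EQ1 $k$-coloring if and only if $k\ge3\Delta/2$.*

*Proof.* Sufficiency is Theorem 1. If $k\le\Delta$, then $K_{\Delta+1}$ has no $k$-coloring. For the remaining range we recall the example of [9]. Let $k=\Delta+g$ with $1\le g<\Delta/2$. Take $K_{\Delta,2g+1}$, with $\Delta$ heavy vertices of weight $\sqrt2$ on one side and $2g+1$ vertices of weight 1 on the other.

If the heavy vertices get distinct colors, some class has weight $\sqrt2$ and another has $t\ge2$. Otherwise some class has $t\ge\sqrt2$. At least $g+1$ classes then have no heavy vertex, and one of these has weight at most 1. ∎

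The proofs are self-contained. We borrow two ideas from Kierstead and Kostochka's proof [8] of the Hajnal–Szemerédi theorem: counting *solo* neighbors, and exchanging a vertex for two nonadjacent solo neighbors. The layered search in Section 4 is in the spirit of the alternating-tree algorithms for independent transversals [2].

## 2. Packings and anchors

We write $S+v$ and $S-v$ for adding and deleting a vertex, and $N(v)$ and $N[v]$ for open and closed neighborhoods.

A set $S$ is **full** if it is independent and $w(S)>1$. An **anchor** of a full set $S$ is a vertex $x\in S$ with $w(S-x)\le1$. A full set is **good** if it has an anchor, that is, if $t(S)\le1$. A full set that is not good stays full when any one vertex is deleted. Hence every full set containing a vertex $y$ has a good subset containing $y$.

An **$r$-packing** of a vertex set $U$ is a family of $r$ disjoint full subsets of $U$; we allow $r=0$. A **good $r$-partition** of $U$ is an $r$-packing that covers $U$ and consists of good sets.

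**Theorem 3.** *Let $U$ be a set of vertices of positive weight, and let the integer $D$ bound the maximum degree of $G[U]$. Suppose that $U$ has an $r$-packing, where $r\ge3D/2$, and let $x\in U$. Then $U$ has a good $r$-partition, or $U-x$ has an $r$-packing.*

**Proof of Theorem 1 from Theorem 3.** Since $k>\Delta$, every partial $k$-coloring extends greedily to all of $G$. We may therefore delete the vertices of weight zero and color them last. If fewer than $k$ vertices remain, give them distinct colors.

Otherwise the maximum of $\min_iw(C_i)$ over all $k$-colorings is positive. Scale the weights so that it equals 1. Then $V$ has no $k$-packing. Choose $\delta>0$ such that no subset of $V$ has weight in $(1-k\delta,1)$. Let $V_j$ be $V$ together with $j$ new isolated vertices of weight $\delta$.

Adding one new vertex to each class of an optimal coloring gives a $k$-packing of $V_k$. Let $j\ge1$ be least such that $V_j$ has a $k$-packing. Theorem 3, with $x$ a new vertex, gives a good $k$-partition of $V_j$. Delete the new vertices. Every class still has $t\le1$. Every class has weight greater than $1-k\delta$, and hence at least 1. ∎

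### Reduced weights

Let $C$ be a full set with a designated anchor $x$. Define the **reduced weights** by $w^*(x)=1-w(C-x)$ and $w^*=w$ elsewhere. Then $0\le w^*(x)<w(x)$ and $w^*(C)=1$. Since $w(x)-w^*(x)=w(C)-1$, we have:

> **(A)** If $C'$ is independent and $w^*(C')>1$, then $C'$ is full, and either $x\notin C'$ or $w(C')>w(C)$.

We say that $C$ **wants** a vertex $u\notin C$ if $w(u)>w^*(N(u)\cap C)$. In that case (A) applies to $C'=(C\setminus N(u))+u$. We call replacing $C$ by this set **swapping $u$ into $C$**.

Summing the inequality $w(u)\le w^*(N(u)\cap C)$ over unwanted vertices gives:

> **(B)** Let $X$ be a set of positive-weight vertices outside $C$, none wanted by $C$. Then each vertex of $X$ has a neighbor in $C$. If all degrees in $G[X\cup C]$ are at most $D$, then $w(X)\le D$.

We first prove Theorem 3 with a weaker constant.

**Lemma 4.** *Theorem 3 holds when $r\ge2D$.*

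*Proof.* Take an $r$-packing of $U$. If $x$ is uncovered, or is not an anchor of its set, we obtain an $r$-packing of $U-x$. So suppose that $x$ is an anchor of its set $C$.

Shrink the other sets to good sets. Then add uncovered vertices to them, one at a time, as long as this can be done keeping them good. If all vertices become covered, we have a good $r$-partition. Otherwise let $v$ be uncovered. If $C$ wants $v$, swap $v$ into $C$.

If $C$ does not want $v$, then $v$ has a neighbor in $C$. So at least $(r-1)-(D-1)\ge D$ of the other sets contain no neighbor of $v$. These sets together with $v$ have weight greater than $D$. By (B), $C$ wants a vertex $u$ in one of them, say $B$. The set $B+v$ is full but not good, so $B+v-u$ is full. Replace $B$ by $B+v-u$ and swap $u$ into $C$.

In both cases, by (A), we get an $r$-packing in which $x$ is uncovered or lies in a heavier set than before. Repeat the argument. The process ends because there are finitely many sets. ∎

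The improvement to $3D/2$ comes from the next lemma, which is proved in Section 3.

**Lemma 5.** *Let $Y,C_1,\dots,C_m$, with $m\ge1$, partition the vertices of a graph whose degrees are at most an integer $D$. Let the weights be nonnegative, and positive on $Y$. Suppose that each $C_i$ is independent and has weight 1, that $Y$ has a $q$-packing, that $m+q\ge3D/2$, and that*
$$w(u)\le w(N(u)\cap C_i)\qquad\text{for all }u\in Y\text{ and all }i. \tag{1}$$
*Then $Y$ has a good $q$-partition, or $Y\cup C_i$ has a $(q+1)$-packing for some $i$.*

**Proof of Theorem 3 from Lemma 5.** Suppose that $U-x$ has no $r$-packing. Starting from $Y_0=U$, we construct sets $Y_i$ that have an $(r-i)$-packing.

If $Y_i-u$ has an $(r-i)$-packing for every $u\in Y_i$, stop. Otherwise choose a vertex $x_{i+1}$ covered by every $(r-i)$-packing of $Y_i$. Among these packings, choose one in which the set $C_{i+1}$ containing $x_{i+1}$ is as heavy as possible. Then $x_{i+1}$ is an anchor of $C_{i+1}$. Put $Y_{i+1}=Y_i\setminus C_{i+1}$.

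The process stops at some $Y=Y_m$ with $1\le m\le r$. Put $q=r-m$, and reduce the weights of all the anchors $x_1,\dots,x_m$.

In the reduced weights, no $Y\cup C_i$ has a $(q+1)$-packing. Indeed, such a packing together with $C_{i+1},\dots,C_m$ would be an $(r-i+1)$-packing of $Y_{i-1}$ in the original weights. By (A), $x_i$ would be uncovered or would lie in a set heavier than $C_i$, and both are impossible.

Since $Y-u$ has a $q$-packing for each $u\in Y$, it follows that no $C_i$ wants a vertex of $Y$. So (1) holds for the reduced weights. Lemma 5 now gives a good $q$-partition of $Y$. Adding the good sets $C_1,\dots,C_m$ gives a good $r$-partition of $U$. ∎

## 3. Proof of Lemma 5

Suppose that neither conclusion holds. Then $Y\ne\emptyset$, since otherwise $q=0$ and the empty family is a good partition. The plan is to move one vertex of some $C_i$ into $Y$ in exchange for two vertices of $Y$.

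### 3.1 Parameters

By (1), each vertex of $Y$ has weight at most 1 and has a neighbor in every $C_i$. In particular $m\le D$. Summing (1) over $Y$ gives $q<w(Y)\le D$. Put
$$e=D-m,\qquad g=m+q-D\ge D/2 .$$
Using $q\le D-1\le 2g-1$, we get
$$q=g+e,\qquad D\le2g,\qquad 0\le e\le g-1,\qquad m\ge g+1. \tag{2}$$
Let $d(u)$ denote the degree of $u\in Y$ in $G[Y]$. Then $d(u)\le e$.

Call $z\in C_i$ a **solo neighbor** of $u\in Y$ if $N(u)\cap C_i=\{z\}$. In this case $w(u)\le w(z)$, by (1). If $u$ has $\sigma(u)$ solo neighbors, then $d(u)+\sigma(u)+2(m-\sigma(u))\le D$. Hence
$$\sigma(u)\ge m-e+d(u)>0. \tag{3}$$

### 3.2 Exchanges

Call a full set $P\subseteq Y$ **extendable** if $Y\setminus P$ has a $(q-1)$-packing. Full subsets of extendable sets are extendable.

**Claim 1.** *If $P$ is good and extendable, then $w(Y\setminus P)>q-1$, and $(Y\setminus P)-v$ has a $(q-1)$-packing for every $v\in Y\setminus P$.*

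*Proof.* The set $Y\setminus P$ has no good $(q-1)$-partition, since adding $P$ would give a good $q$-partition of $Y$. If $q=1$, this means that $Y\setminus P\ne\emptyset$, which gives the weight bound. If $q>1$, the packing gives the weight bound. The second assertion follows from Lemma 4, since $q-1\ge2e$ by (2). ∎

Let $z\in C_i$. Call $y\in N(z)\cap Y$ **exchangeable for $z$** if $w(y)\le w(z)$ and there is another vertex $y'\in N(z)\cap Y$ such that $(C_i-z)+y+y'$ contains a full set.

**Claim 2.** *If $y$ is exchangeable for $z$, then no extendable set $P$ satisfies $P\cap N(z)=\{y\}$.*

*Proof.* Suppose that $P$ does. Passing to a subset containing $y$, we may assume that $P$ is good. Since $y'\notin P$, Claim 1 gives a $(q-1)$-packing of $(Y\setminus P)-y'$. The set $P-y+z$ is full, and $(C_i-z)+y+y'$ contains a further full set. These $q+1$ sets are disjoint and lie in $Y\cup C_i$, a contradiction. ∎

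**Claim 3.** *If $y$ is exchangeable for $z$, then there is a good extendable set $P\ni y$ with $|P\cap N(z)|\ge2$ and*
$$w\bigl(Y\setminus(P\cup N(z)\cup N(y))\bigr)\le e\,(1-w(y)).$$

*Proof.* Some extendable set contains $y$. Indeed, if a $q$-packing of $Y$ misses $y$, then $y$ can be added to one of its sets, because $q>e$.

Among the extendable sets containing $y$, choose $P$ with $|P\cap N(z)|$ minimum and, subject to this, with $w(P)$ maximum. By Claim 2 there is a vertex $x\in P\cap N(z)$ other than $y$. By minimality $P-x$ is not full. So $x$ is an anchor of $P$, and $P$ is good. Let $w^*$ be the corresponding reduced weights.

Put $X=Y\setminus(P\cup N(z)\cup N(y))$, and suppose that $P$ wants some $u\in X$. Then $P'=(P\setminus N(u))+u$ is full and contains $y$. It is extendable by Claim 1, and $P'\cap N(z)\subseteq P\cap N(z)$. By (A), $P'$ omits $x$ or is heavier than $P$. This contradicts the choice of $P$.

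So $w(u)\le w^*(N(u)\cap(P-y))$ for every $u\in X$. Summing gives $w(X)\le e\,w^*(P-y)=e(1-w(y))$. ∎

### 3.3 Heavy vertices

Let $h$ be a heaviest vertex of $Y$. A *full pair* is a full two-element subset of $Y$.

**Claim 4.** *The vertex $h$ lies in no full pair.*

*Proof.* Suppose that it does. By (3), $h$ has a solo neighbor $z\in C_i$, and $w(z)\ge w(h)$. For any full pair $\{y,y'\}$,
$$w(y)>1-w(y')\ge1-w(z)=w(C_i-z).$$
So $y\in N(z)$ by (1), and likewise $y'\in N(z)$. Thus every vertex of a full pair is exchangeable for $z$.

Apply Claim 3 to $h$ and $z$, obtaining $P$. Put $M=(N(z)\cap Y)\setminus P$ and $R=Y\setminus(P\cup M)$. Then
$$|M|\le D-2\le2(g-1),\qquad w(R)\le e(1-w(h))+d(h)w(h)\le e .$$
By Claim 1 we can choose $v\in Y\setminus P$ and a packing $B_1,\dots,B_{q-1}$ of $(Y\setminus P)-v$. Each $B_j$ is extendable. Call a vertex $y$ *lonely* if $B_j\cap M=\{y\}$ for some $j$. By Claim 2, no lonely vertex lies in a full pair.

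We will define nonnegative weights $c$ on $M\cup R$, equal to $w$ on $R$, such that
$$c(M)\le g-1\qquad\text{and}\qquad c(M\cup R)>q-1 .$$
This is a contradiction, since $w(R)\le e$ and $q=g+e$.

*Case 1: no lonely vertex has weight greater than $1/2$.* Put $c=1/2$ on $M$, so that $c(M)\le g-1$. If $|B_j\cap M|\ge2$, then $c(B_j)\ge1$. Otherwise $c(B_j)\ge w(B_j)>1$. Since also $c(v)>0$, we get $c(M\cup R)>q-1$.

*Case 2: a heaviest lonely vertex $y$ has weight $\theta\in(1/2,1]$.* Since $y$ lies in no full pair, each vertex of $Y\setminus N[y]$ has weight at most $1-\theta$. In particular $h\in N[y]$. As $h\in P$, this gives $|M\cap N[y]|\le e\le g-1$. Put $c=\theta$ on $M\cap N[y]$ and $c=1-\theta$ on $M\setminus N[y]$. Then
$$c(M)\le2(g-1)(1-\theta)+(g-1)(2\theta-1)=g-1 .$$
If $B_j$ contains two vertices of $M$, at least one of them in $N[y]$, then $c(B_j)\ge1$. Otherwise any vertex of $B_j\cap M\cap N[y]$ is lonely, so $c\ge w$ on $B_j$ and $c(B_j)>1$. The set containing $y$ is of this second kind. Hence $c(M\cup R)>q-1$. ∎

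We use Claim 4 through the following consequence:
$$t(F)\le g-1\qquad\text{for all }F\subseteq Y\text{ with }|F|\le2g-1. \tag{4}$$
To see this, let $\theta=\max\{w(h),1/2\}$. All weights in $Y$ are at most $\theta$. Only vertices of $N[h]$ can have weight above $1-\theta$, and $Y$ contains at most $e+1\le g$ of these. After a heaviest vertex is deleted from $F$, at most $2(g-1)$ vertices remain, and at most $g-1$ of them have weight above $1-\theta$. Their total weight is at most $2(g-1)(1-\theta)+(g-1)(2\theta-1)=g-1$.

### 3.4 Finding an exchangeable vertex

Define
$$\beta=\frac{g-1}{m-1}\in[0,1),\qquad \lambda_d=\beta+\frac{(1-\beta)m}{m-e+d}\quad(0\le d\le e).$$
For $0\le d\le e$ these numbers satisfy
$$1\le\lambda_d\le\lambda_0\le 2q/D, \tag{5}$$
$$d\lambda_d\le e, \tag{6}$$
$$D\beta\le(d+1)\lambda_d+(D-d-1)\beta\le q. \tag{7}$$
For (5), note that $\lambda_d$ decreases in $d$, that $\lambda_e=1$, and that by (2)
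$$\lambda_0=1+\frac{e(m-g)}{(m-1)(m-e)}\le1+\frac eg=\frac qg\le\frac{2q}D .$$
The first inequality in (7) holds because $\lambda_d\ge\beta$. Since $m-e\ge1$, both $d/(m-e+d)$ and $(d+1)/(m-e+d)$ are nondecreasing in $d$. It therefore suffices to check (6) and the second inequality in (7) at $d=e$. Both are equalities there, because $\lambda_e=1$ and $e+1+(m-1)\beta=q$.

Now let each $u\in Y$ send charge to each $C_i$, as follows.

* If $u$ has a solo neighbor in $C_i$, it sends that neighbor $\lambda_{d(u)}w(u)$.
* Otherwise it divides $\beta w(u)$ among its neighbors in $C_i$, in proportion to their weights. By (1), each such neighbor $z$ receives at most $\beta w(z)$.

By (3), the total sent by $u$ is
$$\bigl(\beta m+\sigma(u)(\lambda_{d(u)}-\beta)\bigr)w(u)\ge m\,w(u).$$
So the total charge exceeds $mq$. The sets $C_i$ have total weight $m$, and hence some vertex $z$ of some $C_i$ receives more than $q\,w(z)$. Vertices of weight zero receive nothing, so $w(z)>0$.

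Let $S$ be the set of vertices of $Y$ that have $z$ as a solo neighbor. It is nonempty, since $D\beta\le q$. Choose $y\in S$ to maximize $\lambda_{d(y)}w(y)$, and put
$$d=d(y),\qquad \xi=w(y)/w(z)\le1 .$$
Every neighbor of $z$ in $Y$ sends it at most $\max\{\beta,\lambda_d\xi\}\,w(z)$.

**Claim 5.** *We have $|S|\ge d+2$, and $y$ is exchangeable for $z$.*

*Proof.* If $|S|\le d+1$, then $z$ receives at most $\bigl((d+1)\lambda_d+(D-d-1)\beta\bigr)w(z)$. By (7) this is at most $q\,w(z)$, a contradiction. So $|S|\ge d+2$.

If $\xi\le1/2$, then by (5) and (7) each neighbor sends $z$ at most $(q/D)w(z)$, again a contradiction. So $\xi>1/2$.

Suppose that every vertex of $S\setminus N[y]$ has weight at most $(1-\xi)w(z)$. Choose $d+1$ vertices of $N(z)\cap Y$, including all those in $N[y]$. Each of the remaining neighbors sends $z$ at most $\max\{\beta,\lambda_0(1-\xi)\}\,w(z)$. Thus $z$ receives at most $f(\xi)w(z)$, where
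$$f(\xi)=(d+1)\max\{\beta,\lambda_d\xi\}+(D-d-1)\max\{\beta,\lambda_0(1-\xi)\}.$$
The function $f$ is convex. By (5) and (7), $f(1/2)\le q$ and $f(1)\le q$. So $f(\xi)\le q$, a contradiction.

Hence some $y'\in S\setminus N[y]$ has $w(y)+w(y')>w(z)$. Then $(C_i-z)+y+y'$ is full, so $y$ is exchangeable for $z$. ∎

### 3.5 The contradiction

Apply Claim 3 to $y$ and $z$. We obtain a good extendable set $P$ containing $y$ and another neighbor $x$ of $z$. By Claim 5 we can choose $L\subseteq S\setminus\{x,y\}$ with $|L|=d$. By (5) and the choice of $y$, each $u\in L$ satisfies $w(u)\le\lambda_{d(u)}w(u)\le\lambda_dw(y)$. So (6) gives $w(L)\le e\,w(y)$.

Put
$$F=\bigl((N(z)\cup N(y))\cap Y\bigr)\setminus(P\cup L).$$
Then $|F|\le D+d-(d+2)\le2g-2$. By Claim 3,
$$w\bigl(Y\setminus(P\cup F)\bigr)\le e(1-w(y))+w(L)\le e .$$

If $F=\emptyset$, then $w(Y\setminus P)\le e\le q-1$, contrary to Claim 1.

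Otherwise $g\ge2$, and so $q\ge2$. Let $v$ be a heaviest vertex of $F$. By (4),
$$w\bigl((Y\setminus P)-v\bigr)\le e+t(F)\le q-1 .$$
But by Claim 1 this set contains $q-1\ge1$ disjoint full sets, so its weight exceeds $q-1$. This contradiction proves Lemma 5, and with it Theorems 3 and 1. ∎

## 4. Algorithms

In Sections 4.1 and 4.2 the weights are positive integers with total $W$. The threshold 1 is replaced by a positive integer $T$, which is only a rescaling. Reduced weights are then nonnegative integers. *Efficient* means in time polynomial in $W$.

Let $\mathrm{Release}(\rho)$ be the following problem. We are given $U$, a degree bound $D$ for $G[U]$, an $r$-packing of $U$ with $r\ge\rho D$, and $x\in U$. We must output a good $r$-partition of $U$ or an $r$-packing of $U-x$.

The proof of Lemma 4 solves $\mathrm{Release}(2)$ efficiently, since the weight of the set containing $x$ can increase at most $W$ times.

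### 4.1 Lemma 5 is constructive

Given the $q$-packing, we can efficiently find one of the two objects in Lemma 5. We follow Section 3, storing with each extendable set $P$ a $(q-1)$-packing of $Y\setminus P$. Once $Y\neq\emptyset$, the assumption that neither object exists is used only through Claims 1 and 2. We implement the first three claims as follows.

* **Claim 1.** If $P=Y$, output $\{P\}$. To obtain a packing that avoids $v$, call $\mathrm{Release}(2)$ on $Y\setminus P$. If it returns a good partition instead, add $P$ and output the result.
* **Claim 2.** If we meet an extendable set forbidden by this claim, its proof constructs a $(q+1)$-packing, which we output.
* **Claim 3.** Replace the extremal choice by local search. Pick $x\in P\cap N(z)$ other than $y$; if there is none, use Claim 2. Delete $x$ if $P-x$ is full. Otherwise swap a wanted vertex of $X$ into $P$, and stop if there is none. Each step decreases $|P\cap N(z)|$, or preserves it and increases $w(P)$. So there are $O(W^2)$ steps, and the final set satisfies the claim.

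The remaining choices, including the vertices witnessing exchangeability, are made by inspecting weights and charges. If this procedure never produced an output, it would reach the contradiction in Claim 4 or in Section 3.5. So it produces one.

### 4.2 Solving Release(3/2)

**Lemma 6.** *Let $(\rho,\rho')$ be $(5/3,\,2)$ or $(3/2,\,5/3)$. If $\mathrm{Release}(\rho')$ can be solved efficiently, then so can $\mathrm{Release}(\rho)$.*

*Proof.* Put $g=r-D$. We may assume that $x$ is an anchor of its set in the given packing.

We maintain an $r$-packing and six disjoint subfamilies $\mathcal L_0,\dots,\mathcal L_5$ of it, called *layers*. Each set in a layer has a designated anchor. Layer $\mathcal L_0$ consists of the set containing $x$, with anchor $x$. The anchor of each set in a later layer is wanted by some set in an earlier layer. Initially $\mathcal L_1,\dots,\mathcal L_5$ are empty.

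Write $\mathcal L_{\le i}=\mathcal L_0\cup\dots\cup\mathcal L_i$. Let $Y_i$ be the set of vertices of $U$ not covered by $\mathcal L_{\le i}$, and let $q_i=r-|\mathcal L_{\le i}|$. Let $\Phi\in\{0,\dots,W\}^6$ list the total weights of the layers. Every step will finish the algorithm or increase $\Phi$ lexicographically.

*Improvements.* An *improvement* of $C\in\mathcal L_i$ is an $r$-packing that retains all other sets of $\mathcal L_{\le i}$, and in which the anchor $a$ of $C$ is uncovered or lies in a set $C'$ heavier than $C$. Given an improvement, adopt it and empty the layers after $\mathcal L_i$.

If $a$ is an anchor of $C'$, put $C'$ in place of $C$. Otherwise $a$ is uncovered, or we can uncover it by deleting it from $C'$. If $i=0$, we are then finished. If $i>0$, swap $a$ into a set in an earlier layer that wants it. By (A) this is an improvement of that set, and we process it in the same way. Thus every improvement finishes the algorithm or increases $\Phi$.

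*Step 1.* Suppose that for some $1\le i\le5$, a vertex $u\in Y_i$ is wanted by a set $C\in\mathcal L_{\le i-1}$. Empty the layers after $\mathcal L_i$. If $u$ is an anchor of a set of the packing, add that set to $\mathcal L_i$ with anchor $u$; this increases $\Phi$. Otherwise uncover $u$ if necessary and swap it into $C$; this is an improvement of $C$.

*Step 2.* Suppose that Step 1 does not apply. If $Y_5=\emptyset$, the layers form a good $r$-partition. So assume $Y_5\ne\emptyset$.

For $1\le i\le5$, (B) shows that each vertex of $Y_i$ has a neighbor in each of the $r-q_{i-1}$ sets of $\mathcal L_{\le i-1}$. Hence $G[Y_i]$ has maximum degree at most $q_{i-1}-g$. In particular $q_4\ge g$. Also $q_1\le w(Y_1)\le D$ by (B). Therefore
$$g\le q_4\le q_3\le q_2\le q_1\le D .$$

Some $i\in\{2,3,4\}$ satisfies $q_i\ge\rho'(q_{i-1}-g)$:

* If $\rho=5/3$, then $D\le3g/2$, and $i=2$ works.
* If $\rho=3/2$, then $D\le2g$. If both $i=2$ and $i=3$ fail, then $q_2<5g/3$ and $q_3<10g/9$, so $i=4$ works.

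For this $i$, $\mathrm{Release}(\rho')$ applies to $Y_i$ with its $q_i$-packing. If some $u\in Y_i$ is wanted by a set $C\in\mathcal L_{\le i}$, call it with the vertex $u$. If it returns a packing of $Y_i-u$, swap $u$ into $C$. If no vertex of $Y_i$ is wanted by a set of $\mathcal L_{\le i}$, apply Section 4.1 to $Y_i$ and the sets of $\mathcal L_{\le i}$, with reduced weights.

In either case, by (A), we obtain an improvement or a good $q_i$-partition of $Y_i$. The latter, together with $\mathcal L_{\le i}$, is a good $r$-partition of $U$.

There are at most $(W+1)^6$ steps, and each is efficient. ∎

Applying Lemma 6 twice solves $\mathrm{Release}(3/2)$ efficiently.

### 4.3 Proof of Theorem 2

As in the proof of Theorem 1, we may assume that all weights are positive and that $n\ge k$.

**(a)** Maintain $k$ disjoint independent sets, initially the $k$ heaviest vertices as singletons. Let $T$ be their minimum weight. Add to each set a new isolated vertex of weight $1/k$. This gives a $k$-packing for the threshold $T$, and multiplying by $k$ makes all weights integers.

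Call $\mathrm{Release}(3/2)$ on the new vertices one at a time, deleting each from the graph once we have a packing that avoids it. If all are deleted, we have $k$ disjoint independent sets of weight at least $T+1$, and we repeat. This happens at most $w(V)$ times.

Otherwise some call returns a good $k$-partition. Delete the new vertices from it. Each class then has $t\le T$ and integer weight greater than $T-1$. So the coloring is EQ1. Moreover, each class weighs at least as much as the $k$-th heaviest vertex.

**(b)** Let $b$ be the $k$-th largest weight, and put
$$K=\lceil n(1+\varepsilon)/\varepsilon\rceil,\qquad \eta=b/K,\qquad \tilde w(v)=\min\{\lceil w(v)/\eta\rceil,\ nK+1\}.$$
The total of $\tilde w$ is polynomial in $n$ and $1/\varepsilon$. Apply (a) to $\tilde w$, and let $\tilde T$ be the minimum $\tilde w$-weight of a class. Then $\tilde T\ge K$. Some class avoids the $k-1$ heaviest vertices, so $\tilde T\le nK$.

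Let $v$ be a $w$-heaviest vertex of a class $C$. It is also $\tilde w$-heaviest, so $\tilde w(C-v)\le\tilde T\le nK$. Thus no weight in $C-v$ was capped, and $t(C)=w(C-v)\le\eta\tilde T$. On the other hand, every class has $w$-weight at least
$$\eta(\tilde T-n)\ge\frac{\eta\tilde T}{1+\varepsilon}.$$
So the coloring is $(1+\varepsilon)$-EQ1. ∎

## 5. Remaining questions

Our exact algorithm is pseudo-polynomial. For weights given in binary, we do not know an exact polynomial-time algorithm at $k=\lceil3\Delta/2\rceil$; Haviv's algorithm [4] applies from $(3+\delta)\Delta$ colors. For $\Delta<k<3\Delta/2$, the best factor $\alpha$ that can be guaranteed lies between $\sqrt2$ and $2$ by [1, 9], and we do not determine it.
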